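\documentclass[11pt,onecolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\M}{{\sf M}}
\newcommand{\N}{{\sf N}}
\newcommand{\HH}{{\sf H}}
\newcommand{\sphere}{\mathbf{S}}
\newcommand{\Rips}{\mathcal{R}}
\newcommand{\Cech}{\check{C}}
\newcommand{\pr}{\pi_{\M}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\oB}{\mathring{B}}

\begin{document}

\title{Dimension Detection by Local Homology up to Half the Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimension is among the first things one tries to learn about a manifold from a point sample, so it is natural to ask how poor the sample may be before the dimension is lost. Dey, Fan and Wang showed that local homology, and with it the dimension, can be computed whenever the Hausdorff distance $\eps$ between the sample and the manifold is below $\rho/58$, where $\rho$ is the reach. Interleaving arguments for persistent homology work below $\rho/4$.

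We show that the exact threshold is $\rho/2$. For every $\eps<\rho/2$, the local homology is recovered from a local \v{C}ech complex by testing linear projections, and for $\eps\ge\rho/2$ no method can succeed. More generally, we allow density $\eps$ and noise $\delta$ with $\eps+\delta<\rho$, which is again tight. For a fixed intrinsic dimension and a fixed gap below the threshold $\rho/2$, the dimension can be found deterministically in time linear in the size of the input. We also show that a single inclusion of Vietoris--Rips pairs, as used by Dey, Fan and Wang, works for all $\eps\le\rho/4$ but cannot work beyond $(2\sqrt3-3)\rho\approx0.464\rho$.
\end{abstract}

\section{Introduction}

Many data sets are modeled as finite samples of an unknown manifold $\M$ in a Euclidean space $\reals^d$. The intrinsic dimension $m$ of $\M$ counts the parameters behind the data, and most reconstruction and embedding methods need it as input. A real sample has gaps, is spread unevenly, and does not lie exactly on $\M$. A simple model for all three defects assumes only that the sample $P$ is within Hausdorff distance $\eps$ of $\M$. The difficulty of the problem is then measured by the ratio of $\eps$ to the reach $\rho$ of $\M$.

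In this paper, we find the exact range of this ratio in which the dimension can be detected. Throughout that range, we detect it by a local homology computation near an arbitrary sample point.

\paragraph{Related work.}
Statistical estimators of dimension, based for example on local principal components \cite{LMR} or on counting close pairs \cite{GS}, have guarantees when the points follow a suitable distribution. The early deterministic guarantees \cite{CWW,DGGZ,GW} need a sample that is both dense and well separated.

Local homology removes such regularity assumptions. Bendich et al.~\cite{Bendich} introduced it for sampled spaces, and Skraba and Wang \cite{SW} approximated it by Rips complexes. The work closest to ours is that of Dey, Fan and Wang \cite[Theorem 5.3]{DFW}. For $\eps<\rho/58$, they recover the local homology of $\M$ exactly, as the image of a map induced by an inclusion of two pairs of Rips complexes. The complexes have scales $2\alpha$ and $6\alpha$ for a suitable $\alpha\ge\eps$, and are built on a neighborhood of radius at least $30\alpha+14\eps$. Mileyko \cite{Mileyko} extended exact recovery to stratified sets. Two rounds of his interleaving thicken $\M$ by $4\eps$ for \v{C}ech complexes and by $(3+\sqrt8)\eps$ for Rips complexes. They stay within the reach when $\eps<\rho/4$ and $\eps<(3-\sqrt8)\rho\approx0.172\rho$, respectively.

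Global homology inference also detects $m$, which is the top degree in which $\M$ has homology over $\Z_2$. Niyogi, Smale and Weinberger \cite{NSW} showed that a union of balls around $P$ has the homotopy type of $\M$ when $\eps<(3-\sqrt8)\rho$. Attali et al.~\cite{Attali} proved this constant tight for a single union of balls. They also treated density and noise separately, and obtained the constant $2-\sqrt2$ for noiseless samples. Persistent homology works for $\eps<\rho/4$ with unions of balls \cite{CL,CEH} and for $\eps<\rho/9$ with Rips complexes \cite{CO}. To our knowledge, $1/4$ is the best constant established so far for detecting dimension under Hausdorff noise.

\paragraph{Our results.}
Suppose that every point of $\M$ is within $\eps$ of $P$, and every point of $P$ is within $\delta$ of $\M$. The setting of \cite{DFW} is $\delta=\eps$.
\begin{itemize}
\item Our main result, Theorem~\ref{thm:main}, recovers the dimension and the local homology of $\M$ whenever $\eps+\delta<\rho$. It uses a \v{C}ech complex on the sample points within $3r$ of any one sample point, where $r$ is any number with $\eps+\delta<r\le\rho$. The condition reads $\eps<\rho/2$ for Hausdorff noise, and $\eps<\rho$ for noiseless samples.
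\item The condition is optimal for all methods, local or not (Theorem~\ref{thm:tight}).
\item When $m$ and the ratio $(\eps+\delta)/r$ are fixed, the dimension of a sample of $n$ points can be computed in time $O(nd)$ if $\delta\le\eps$, and $O(n^2d)$ otherwise (Theorem~\ref{thm:time}).
\item The theorem of \cite{DFW} holds in its original form, with one inclusion of Rips pairs, for all $\eps\le\rho/4$. Scales $2\eps$ and $4\eps$ and a neighborhood of radius $14\eps$ suffice (Theorem~\ref{thm:rips}). That form cannot be extended to $\rho/2$ (Proposition~\ref{prop:ripslimit}).
\end{itemize}
The constant hidden in the running time is very large, so the third result is of theoretical interest only. The fourth needs no more than the persistence computation already used in \cite{DFW}.

\section{Preliminaries and Notations}

\paragraph{Balls.}
We write $B_r(z)$ and $\oB_r(z)$ for the closed and open Euclidean balls with center $z$ and radius $r$. If $y=\sum\lambda_iq_i$ is a convex combination and $V=\sum\lambda_i\|q_i-y\|^2$, then for every point $c$,
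\begin{equation}\label{eq:var}
\sum\lambda_i\|q_i-c\|^2=V+\|y-c\|^2 .
\end{equation}

\paragraph{Manifold and sample.}
Throughout, $\M\subset\reals^d$ is a compact smooth $m$-manifold without boundary, not necessarily connected. Its \emph{reach} $\rho(\M)$ is the supremum of all $r$ such that each point at distance less than $r$ from $\M$ has a unique nearest point in $\M$. For $\eps>0$ and $\delta\ge0$, a finite set $P$ is an \emph{$(\eps,\delta)$-sample} of $\M$ if $d(x,P)\le\eps$ for all $x\in\M$ and $d(q,\M)\le\delta$ for all $q\in P$. Here $\delta$ bounds the noise, as in \cite{Attali}, and no separation between sample points is required. An \emph{$\eps$-sample} is an $(\eps,\eps)$-sample.

\begin{proposition}\label{prop:reach}
Let $0<r\le\rho(\M)$.
\begin{enumerate}
\item[(i)] \cite[Theorem 4.8]{Federer} The nearest point map $\pr$ is continuous on $\{x: d(x,\M)<r\}$, and $x-\pr(x)$ is normal to $\M$ at $\pr(x)$. If $\nu$ is a unit normal at $z\in\M$, then $\oB_r(z+r\nu)$ misses $\M$.
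\item[(ii)] \cite[Proposition 6.1]{NSW} The second fundamental form of $\M$ has norm at most $1/r$. In particular, a unit speed geodesic $\xi$ of $\M$ satisfies $\|\xi''\|\le1/r$.
\item[(iii)] \cite{BLW} If $x,y\in\M$ and $\|x-y\|<2r$, then the geodesic distance between $x$ and $y$ is at most $2r\arcsin(\|x-y\|/2r)<\pi r$.
\end{enumerate}
\end{proposition}

For a sample point $p$ we put $\bar p=\pr(p)$.

\paragraph{Complexes.}
For a finite set $Q\subset\reals^d$, the \emph{\v{C}ech complex} $\Cech^\alpha(Q)$ is the nerve of the open balls $\oB_\alpha(q)$, $q\in Q$. The \emph{Rips complex} $\Rips^\alpha(Q)$ consists of the subsets of $Q$ of diameter at most $\alpha$. We identify a complex with its geometric realization, whose points are vectors $\lambda$ of barycentric coordinates. The map $\ell(\lambda)=\sum_q\lambda_q\,q$ sends the complex to $\reals^d$.

\paragraph{Homology.}
All homology has coefficients in $\Z_2$, and $\HH$ without a subscript refers to all degrees. The local homology $\HH(\M,\M-z)$ at $z\in\M$ is $\Z_2$ in degree $m$ and zero otherwise. Besides the five lemma, we need two standard facts.

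\begin{proposition}[{\cite[Lemma 3.27]{Hatcher}}]\label{prop:manifold}
If $F\subset\M$ is compact and $k>m$, then $\HH_k(\M,\M-F)=0$. There is a class $[\M]\in\HH_m(\M)$ whose image generates $\HH_m(\M,\M-z)$ for every $z\in\M$.
\end{proposition}

\begin{proposition}[Nerve Lemma, {\cite[Section 4.G]{Hatcher}}]\label{prop:nerve}
Let $\{U_i\}$ be a finite open cover of a metric space $X$, all of whose nonempty intersections are contractible. Any continuous map from $X$ to the nerve whose $i$-th coordinate vanishes outside $U_i$, for each $i$, is a homotopy equivalence.
\end{proposition}

\paragraph{Overview of approach.}
The $\eps$-offset of $P$ contains $\M$ and lies within $\eps+\delta$ of it. An interleaving argument removes the spurious homology of this offset by thickening it a second time, and therefore needs $2(\eps+\delta)<\rho$. We avoid the second thickening. Instead, we ask whether the offset contains a relative $k$-cycle that some orthogonal projection spreads over a $k$-ball of radius $r$. Moving the cycle by less than $r$ cannot undo this, so the cycle can be pushed into $\M$, which forces $k\le m$. Conversely, a geodesic disk in $\M$ is such a cycle. Section~\ref{sec:offsets} proves these two facts, and Section~\ref{sec:nerves} transfers them to complexes. Section~\ref{sec:tight} gives the matching examples, and Section~\ref{sec:rips} treats Rips complexes.

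\section{Local Homology of $\M$ and its Offsets through Projections}
\label{sec:offsets}

Fix $0<r\le\rho(\M)$. Let $k\ge1$, let $T\subset\reals^d$ be a $k$-dimensional linear subspace, and let $z\in\reals^d$. The \emph{$k$-probe} with center $z$ and direction $T$ is the map $u:\reals^d\to T$ that sends $x$ to the orthogonal projection of $x-z$ onto $T$. Put
$$W_u=\{x\in\reals^d:\|u(x)\|\ge r\}.$$
This complement of a cylinder takes the place of the complement of a ball in the usual construction of local homology. We call $u$ \emph{essential on} a set $X\subset\reals^d$ if
$$u_*:\HH_k(X,X\cap W_u)\to\HH_k(T,T-0)\cong\Z_2$$
is nonzero. A probe that is essential on $X$ is essential on every superset of $X$.

Bounding dimension by essential maps and small displacements is a classical idea of Alexandroff \cite{Alex}; see \cite{BCM} for the related widths in persistent homology. The next two propositions show that, for a manifold, the argument works in both directions all the way up to the reach.

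\begin{proposition}\label{prop:upper}
Suppose that $d(x,\M)<r$ for every $x\in X$. If $k>m$, then no $k$-probe is essential on $X$.
\end{proposition}
\begin{proof}
Let $u$ be a $k$-probe. For $t\in[0,1]$ and $x\in X$, put $u_t(x)=u((1-t)x+t\pr(x))$. Then $\|u_t(x)-u(x)\|\le\|x-\pr(x)\|<r$, so $u_t$ has no zero on $X\cap W_u$. Hence $u$ is homotopic, as a map of pairs, to the composition
$$(X,X\cap W_u)\xrightarrow{\ \pr\ }(\M,\M-F)\xrightarrow{\ u\ }(T,T-0),\qquad F=\M\cap u^{-1}(0).$$
The middle pair has no homology in degree $k$ by Proposition~\ref{prop:manifold}.
\end{proof}

For $z\in\M$, let $D_z\subset\M$ be the closed geodesic ball with center $z$ and radius $\pi r/2$.

\begin{proposition}\label{prop:lower}
Let $z\in\M$ and $1\le k\le m$. Every $k$-probe $u$ with center $z$ and direction $T\subset T_z\M$ is essential on $D_z$.
\end{proposition}
\begin{proof}
Let $B$ be the closed unit ball of $T$, and define $e:B\to D_z$ by $e(w)=\exp_z(\pi rw/2)$. For a unit vector $w\in T$, consider the geodesic $\xi(s)=\exp_z(sw)$. By Proposition~\ref{prop:reach}(ii), the tangent $\xi'$ moves on the unit sphere with speed at most $1/r$. So the angle between $\xi'(s)$ and $w$ is at most $s/r$, and
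$$\langle u(e(w)),w\rangle=\langle e(w)-z,w\rangle\ge\int_0^{\pi r/2}\cos(s/r)\,ds=r .$$
Thus $e$ maps $(B,\partial B)$ to $(D_z,D_z\cap W_u)$. The same inequality shows that the linear homotopy from $u\circ e$ to the inclusion $(B,\partial B)\hookrightarrow(T,T-0)$ has no zero on $\partial B$. This inclusion induces an isomorphism on $\HH_k$, so $u_*\ne0$.
\end{proof}

\paragraph{Offsets of the sample.}
For a finite set $Q$, write $\X_\alpha(Q)=\bigcup_{q\in Q}\oB_\alpha(q)$.

\begin{proposition}\label{prop:offset}
Let $P$ be an $(\eps,\delta)$-sample of $\M$, and let $\eps<\alpha\le r-\delta$. Let $p\in P$ and $Q=P\cap B_{3r}(p)$. For $k\ge1$, some $k$-probe is essential on $\X_\alpha(Q)$ if and only if $k\le m$.
\end{proposition}
\begin{proof}
Every point of $\X_\alpha(Q)$ is at distance less than $\alpha+\delta\le r$ from $\M$. So Proposition~\ref{prop:upper} excludes $k>m$. Each $x\in D_{\bar p}$ is within $\eps<\alpha$ of some $q\in P$, and $\|q-p\|\le\eps+\pi r/2+\delta<3r$. Hence $D_{\bar p}\subset\X_\alpha(Q)$, and Proposition~\ref{prop:lower} provides an essential probe for each $k\le m$.
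\end{proof}

\section{From Offsets to Nerves}
\label{sec:nerves}

\paragraph{Nerves of spaces.}
We first check that balls still form a good cover after the cylinder is removed. The corresponding statement for a removed ball appears in \cite{SW}, and more general statements for sets of positive reach appear in \cite{BLW,Kim}. We give the short proof for our case.

\begin{lemma}\label{lem:good}
Let $\alpha\le r$, let $u$ be a probe, and let $I$ be the intersection of a nonempty finite family of open balls of radius $\alpha$. Then $I\cap W_u$ is empty or contractible.
\end{lemma}
\begin{proof}
Let $x,y\in I\cap W_u$ and $t\in[0,1]$. Put $c=(1-t)x+ty$ and $V=t(1-t)\|x-y\|^2$. By (\ref{eq:var}), the center $q$ of each of the balls satisfies $\|c-q\|^2<\alpha^2-V$. In particular, $V<r^2$. Since $u$ is affine and $1$-Lipschitz, (\ref{eq:var}) also gives $\|u(c)\|^2\ge r^2-V>0$. So the point
$$c^*=c+\max\{0,\,r-\|u(c)\|\}\,\frac{u(c)}{\|u(c)\|}$$
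is well defined and lies in $W_u$. The function $s\mapsto s-\sqrt{s^2-V}$ is nonincreasing, so
$$\|c^*-c\|\le r-\sqrt{r^2-V}\le\alpha-\sqrt{\alpha^2-V}.$$
It follows that $\|c^*-q\|<\alpha$, and hence $c^*\in I\cap W_u$. For fixed $y$, the map $(x,t)\mapsto c^*$ contracts $I\cap W_u$ to $y$.
\end{proof}

For a finite set $Q$, a radius $\alpha\le r$ and a probe $u$, define the subcomplex
$$L_u=\Big\{\sigma\in\Cech^\alpha(Q):\ W_u\cap\bigcap_{q\in\sigma}\oB_\alpha(q)\ne\emptyset\Big\}.$$
If $x$ lies in this intersection, then $u\ell(\sigma)$ is contained in the open ball of radius $\alpha$ around $u(x)$, which misses $0$. So we have a map of pairs
$$u\ell:(\Cech^\alpha(Q),L_u)\to(T,T-0),$$
which simply projects the vertices and extends linearly.

\begin{lemma}\label{lem:nerve}
Let $\alpha\le r$. A probe $u$ is essential on $\X_\alpha(Q)$ if and only if $(u\ell)_*\ne0$.
\end{lemma}
\begin{proof}
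Write $X=\X_\alpha(Q)$. Let $g:X\to\Cech^\alpha(Q)$ be the map whose coordinates are proportional to $\max\{0,\alpha-\|x-q\|\}$. It sends $X\cap W_u$ to $L_u$. By Proposition~\ref{prop:nerve} and Lemma~\ref{lem:good}, both $g$ and this restriction are homotopy equivalences. By the five lemma,
$$g_*:\HH(X,X\cap W_u)\to\HH(\Cech^\alpha(Q),L_u)$$
is an isomorphism. Since $\|\ell g(x)-x\|<\alpha\le r$, the linear homotopy from $u\ell g$ to $u$ has no zero on $X\cap W_u$. Therefore $u_*=(u\ell)_*\,g_*$.
\end{proof}

Combining Proposition~\ref{prop:offset} with Lemma~\ref{lem:nerve} gives our main result. Its last assertion holds because $\HH(T,T-0)$ is $\Z_2$ in degree $\dim T$ and zero otherwise.

\begin{theorem}\label{thm:main}
Let $P$ be an $(\eps,\delta)$-sample of $\M$ with $\eps+\delta<\rho(\M)$. Choose $r\le\rho(\M)$ and $\alpha$ with $\eps<\alpha\le r-\delta$. Let $p\in P$ and $Q=P\cap B_{3r}(p)$. For $k\ge1$, there is a $k$-probe $u$ for which
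$$(u\ell)_*:\HH(\Cech^\alpha(Q),L_u)\to\HH(T,T-0)$$
is nonzero if and only if $k\le m$. For every such probe of the largest possible dimension,
$$\im (u\ell)_*\cong\HH(\M,\M-\bar p).$$
\end{theorem}

In particular, $m=0$ exactly when there is no such probe. For an $\eps$-sample with $\eps<\rho(\M)/2$, a single parameter is needed: take any $r$ with $2\eps<r\le\rho(\M)$, and put $\alpha=r/2$.

\paragraph{Algorithm.}
For a given $k$-probe, the test is linear algebra on the $k$-skeleton. Choose $o\in T$ that is closer to $0$ than any point of $u\ell(L_u)$, and that lies in the image of no simplex of dimension less than $k$. Then $(u\ell)_*$ sends a relative $k$-cycle to the parity of the number of its simplices whose images contain $o$. We ask whether this parity is odd for some $k$-chain with boundary in $L_u$.

There are finitely many chains, and all the geometric conditions are semialgebraic. So the existence of an essential $k$-probe is a first-order statement over the reals, and it can be decided by quantifier elimination \cite{BPR}. We try $k=1,2,\dots$ and output $k-1$ at the first failure. Applying this procedure to $Q$ itself would be slow. In Appendix~\ref{app:alg} we apply it only to sets of bounded size, and obtain the following bound in the real RAM model with square roots.

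\begin{theorem}\label{thm:time}
Suppose we are given an $(\eps,\delta)$-sample $P\subset\reals^d$ of $\M$ with $n$ points, together with $\eps$, $\delta$ and a number $r$ such that $\eps+\delta<r\le\rho(\M)$. Put $\gamma=(r-\eps-\delta)/(3r)$. The dimension $m$ can be computed deterministically in time $c(m,\gamma)\,nd$ if $\delta\le\eps$, and in time $c(m,\gamma)\,n^2d$ in general. The factor $c(m,\gamma)$ depends only on $m$ and $\gamma$.
\end{theorem}

\section{Tightness of the Sampling Condition}
\label{sec:tight}

We now show that, beyond the range of Theorem~\ref{thm:main}, the sample does not determine the dimension.

\begin{theorem}\label{thm:tight}
Let $\rho>0$ and $m\ge0$, and suppose that $\eps+\delta>\rho$. Then some finite set is an $(\eps,\delta)$-sample of both an $m$-manifold and an $(m+1)$-manifold, each of reach at least $\rho$. If $\eps=\delta$ and $m\ge1$, both manifolds can be taken connected. For $m=0$, such a set also exists when $\eps=\delta=\rho/2$.
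\end{theorem}
\begin{proof}
Scale so that $\rho=1$, and let $\sphere^m\subset\reals^{m+1}$ be the unit sphere. Nearest points in a product are found factor by factor, so a product of sets of reach at least $1$ has reach at least $1$.

Let $\M_0$ be the vertex set of a regular $J$-gon with side $2$, and let $\N_0$ be its circumcircle. Both have reach at least $1$. Every point of $\N_0$ is within $1/\cos(\pi/2J)$ of $\M_0$, and we choose $J$ so that this is less than $\eps+\delta$. Put $\M=\M_0\times\sphere^m$ and $\N=\N_0\times\sphere^m$. The open $\eps$-balls centered at the points within $\delta$ of $\M$ cover $\N$. Let $P$ consist of the centers of a finite subcover. Since $\M\subset\N$, the set $P$ is an $(\eps,\delta)$-sample of both manifolds.

If $\eps=\delta>1/2$, we may instead take $\M=\sphere^m\times\{0\}$ and $\N=\sphere^m\times\sphere^1$ in $\reals^{m+1}\times\reals^2$. Any sufficiently dense finite subset of $\sphere^m\times\frac12\sphere^1$ is an $\eps$-sample of both.

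Finally, let $\eps=\delta=1/2$. Take $\M=\{(\pm1,\pm1)\}$ and $\N=\sphere^1$, which have reach $1$, and let $P$ consist of the eight points $(\pm1,\pm\frac12)$ and $(\pm\frac12,\pm1)$. Clearly $P$ is a $\frac12$-sample of $\M$, and its points are at distance $\frac{\sqrt5}2-1<\frac12$ from $\N$. For $0\le\theta\le\pi/4$, the squared distance from $(\cos\theta,\sin\theta)$ to $(1,\frac12)$ is $\frac94-2\cos\theta-\sin\theta\le\frac14$. By symmetry, $P$ is a $\frac12$-sample of $\N$.
\end{proof}

Thus $\eps$-samples determine the dimension of all manifolds of reach at least $\rho$ \emph{if and only if} $\eps<\rho/2$.

\section{Local Homology from Rips Complexes}
\label{sec:rips}

We return to the construction of \cite{DFW}, which involves no probes. For $p\in P$, put
$$P^\eta=\{q\in P:\|q-p\|>\eta\},\qquad P_R=P\cap B_R(p),\qquad P_R^\eta=P_R\cap P^\eta .$$
Instead of passing through offsets and nerves, we map the Rips complexes directly to $\M$. Projecting simplices in this way, and bounding their distance to $\M$ as in Lemma~\ref{lem:hull}, are ideas found in \cite{AM,ALS}. We begin with two lemmas.

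\begin{lemma}\label{lem:ball}
Let $z\in\M$, $0<s<2\rho(\M)$ and $F=\M\cap B_s(z)$. Then $\HH(\M,\M-F)\to\HH(\M,\M-z)$ is an isomorphism.
\end{lemma}
\begin{proof}
If $x\ne z$ is a critical point of $\|x-z\|^2$ on $\M$, then $z-x$ is normal to $\M$ at $x$. Proposition~\ref{prop:reach}(i) then gives $\|x-z\|\ge2\rho(\M)$. Choose $s<s'<2\rho(\M)$. The gradient flow of this function deformation retracts both $\M-z$ and $\M-F$ onto $\M-\oB_{s'}(z)$. So $\M-F\hookrightarrow\M-z$ is a homotopy equivalence, and the five lemma applies.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $P$ be a $1$-sample of $\M$, where $\rho(\M)\ge4$. Let $y=\sum\lambda_iq_i$ be a convex combination of the vertices of a simplex $\sigma\in\Rips^4(P)$, and let $V=\sum\lambda_i\|q_i-y\|^2$. Then $V\le8$ and $d(y,\M)\le3$. If $\sigma\in\Rips^2(P)$, then also $\|q_i-\pr(y)\|\le3$ for every $i$.
\end{lemma}
\begin{proof}
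Let $b$ be the diameter of $\sigma$. By (\ref{eq:var}), $V+\|y-q_i\|^2\le b^2$ for every $i$. Averaging with the weights $\lambda_i$ gives $V\le b^2/2\le8$. Some vertex is within $\sqrt V<3$ of $y$, so $t=d(y,\M)<4$. We claim that
$$t\le4-\sqrt{9-V}.$$
We may assume that $t>0$. Put $z=\pr(y)$ and $c=z+4(y-z)/t$. The ball $\oB_4(c)$ misses $\M$, so $\|q_i-c\|\ge3$ for every $i$. Now (\ref{eq:var}) gives $9\le V+(4-t)^2$, which proves the claim. In particular, $t\le3$.

If $b\le2$, then $\|q_i-\pr(y)\|\le\sqrt{4-V}+4-\sqrt{9-V}$. This is at most $3$, because
$$(1+\sqrt{4-V})^2=5-V+2\sqrt{4-V}\le9-V.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:rips}
Let $P$ be an $\eps$-sample of $\M$, and let $\eps\le\alpha\le\rho(\M)/4$. Let $p\in P$, $\eta\ge12\alpha$ and $R\ge\eta+2\alpha$. Then the inclusion
$$j:\big(\Rips^{2\alpha}(P_R),\Rips^{2\alpha}(P_R^\eta)\big)\hookrightarrow\big(\Rips^{4\alpha}(P_R),\Rips^{4\alpha}(P_R^{5\alpha})\big)$$
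satisfies $\im j_*\cong\HH(\M,\M-\bar p)$.
\end{theorem}
\begin{proof}
Scale so that $\alpha=1$. The relative chains of the first pair are generated by the simplices with a vertex in $B_\eta(p)$, and those of the second pair by the simplices with a vertex in $B_5(p)$. Since $R\ge\eta+2\ge9$, these generators do not change if we replace $P_R$ by $P$. So we may work with
$$(A,B)=(\Rips^2(P),\Rips^2(P^\eta)),\qquad(A',B')=(\Rips^4(P),\Rips^4(P^5)).$$

By Lemma~\ref{lem:hull}, the map $f=\pr\circ\ell:A'\to\M$ is defined and continuous. As $P$ is finite, we can choose $0<\theta<1/2$ so that no distance between sample points lies in $(2,2+2\theta)$ or in $(4,4+\theta)$. Let $g:\M\to A$ have coordinates proportional to $\max\{0,1+\theta-\|x-q\|\}$. Put $F=\M\cap B_{15/2}(\bar p)$. We have three inclusions.
\begin{enumerate}
\item[(a)] $f(B)\subset\M-F$. Indeed, for $\lambda\in B$, the point $f(\lambda)$ is within $3$ of a point of $P^\eta$ by Lemma~\ref{lem:hull}. So $\|f(\lambda)-\bar p\|>12-3-1=8$.
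\item[(b)] $g(\M-F)\subset B'$. Indeed, if $x\notin F$ and $\|x-q\|<1+\theta$, then $\|q-p\|>\frac{15}2-(1+\theta)-1>5$.
\item[(c)] $f(B')\subset\M-\bar p$. Indeed, if $f(\lambda)=\bar p$, then $\|\ell(\lambda)-p\|\le3+1$. So (\ref{eq:var}) and Lemma~\ref{lem:hull} give $\sum\lambda_q\|q-p\|^2\le8+16<25$, and hence $\lambda\notin B'$.
\end{enumerate}

For $\lambda\in A$, let $\sigma$ and $\tau$ be the supports of $\lambda$ and $gf(\lambda)$. Both have diameter at most $2$. By Lemma~\ref{lem:hull}, the distance between a vertex of $\sigma$ and a vertex of $\tau$ is less than $3+1+\theta$, and hence at most $4$. So $\sigma\cup\tau\in A'$. If $\lambda\in B$, then $\sigma\cup\tau\in B'$ by (a) and (b). Thus $j$ is linearly homotopic, as a map of pairs, to
$$(A,B)\xrightarrow{\ f\ }(\M,\M-F)\xrightarrow{\ g\ }(A',B').$$
By Lemma~\ref{lem:ball}, the rank of $j_*$ is at most one in degree $m$ and zero in all other degrees.

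It remains to show that $j_*\ne0$. For $x\in\M$, the segment from $x$ to $\ell g(x)$ stays within $1+\theta<4$ of $\M$. Projecting it to $\M$ gives a homotopy from the identity to $fg$. By (c), we can consider the composition
$$\HH_m(\M)\xrightarrow{\ g_*\ }\HH_m(A,B)\xrightarrow{\ j_*\ }\HH_m(A',B')\xrightarrow{\ f_*\ }\HH_m(\M,\M-\bar p).$$
Because $fg$ is homotopic to the identity, this composition sends $[\M]$ to the generator.
\end{proof}

One might hope that better scales would extend Theorem~\ref{thm:rips} to all $\eps<\rho/2$. They do not, if they depend only on $\eps$ and $\rho$: the first of the two pairs may already have no homology in degree $m$. The example uses the familiar fact that the Rips complex of a circle fills in once it contains an inscribed equilateral triangle \cite{AA}. As above, we may ignore an outer radius $R$ that exceeds $\eta$ by at least the scale.

\begin{proposition}\label{prop:ripslimit}
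Let $(2\sqrt3-3)\rho<\eps\le\rho/2$. For every scale $a>0$, there are a circle of reach at least $\rho$ and an $\eps$-sample $P$ of it such that $\HH_1(\Rips^a(P),\Rips^a(P^\eta))=0$ for all $p\in P$ and $\eta\ge0$.
\end{proposition}
\begin{proof}
Let $\rho=1$. If $a<2\eps$, let $P$ be the vertex set of a regular $J$-gon whose side lies strictly between $a$ and $2\eps$. For large $J$, the circumcircle has radius at least $1$ and $P$ is an $\eps$-sample of it. But $\Rips^a(P)$ has no edges.

If $a\ge2\eps$, put $s=2\eps/\sqrt3$. Our assumption gives $1-\eps<s<1$. Let $P$ consist of $3J$ equally spaced points on the circle of radius $s$ about the origin. For large $J$, this is an $\eps$-sample of the unit circle. The points of $P$ on a shortest arc between the ends of an edge span a simplex, so the edge is homologous to the path along that arc. Hence $\HH_1(\Rips^a(P))$ is generated by the polygon through all of $P$. This polygon is homologous to the boundary of an equilateral triangle of side $2\eps\le a$, which is a simplex. So $\HH_1(\Rips^a(P))=0$. The set $P^\eta$ is a run of consecutive points, so $\Rips^a(P^\eta)$ is empty or connected. The exact sequence of the pair finishes the proof.
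\end{proof}

\section{Conclusions}

We have shown that the dimension of a manifold can be detected from a Hausdorff sample exactly when the error is less than half the reach. In that whole range, local homology suffices, and the time is linear for fixed dimension and gap. The factor of two gained over interleaving comes from testing cycles by projections rather than by a second thickening.

Two questions remain open. We have not determined the best constant for a single inclusion of Rips pairs, which lies between $1/4$ and $2\sqrt3-3$. We also do not know whether essential probes can be found near the threshold with a running time that is practical in $m$ and $\gamma$.

\begin{thebibliography}{99}\small

\bibitem{AA} M.~Adamaszek and H.~Adams. The Vietoris--Rips complexes of a circle. \emph{Pacific J. Math.}, 290:1--40, 2017.

\bibitem{AM} H.~Adams and J.~Mirth. Metric thickenings of Euclidean submanifolds. \emph{Topology Appl.}, 254:69--84, 2019.

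\bibitem{Alex} P.~Alexandroff. Dimensionstheorie. \emph{Math. Ann.}, 106:161--238, 1932.

\bibitem{Attali} D.~Attali, H.~Dal Poz Kou\v{r}imsk\'a, C.~Fillmore, I.~Ghosh, A.~Lieutier, E.~Stephenson, and M.~Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. In \emph{Proc. SoCG}, 2024. arXiv:2206.10485.

\bibitem{ALS} D.~Attali, A.~Lieutier, and D.~Salinas. Vietoris--Rips complexes also provide topologically correct reconstructions of sampled shapes. \emph{Comput. Geom.}, 46:448--465, 2013.

\bibitem{BHI} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. In \emph{Proc. STOC}, 2002.

\bibitem{BCM} A.~Balitskiy, B.~Coskunuzer, and F.~M\'emoli. Geometric bounds for persistence. arXiv:2403.13980, 2024.

\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

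\bibitem{Bendich} P.~Bendich, D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and D.~Morozov. Inferring local homology from sampled stratified spaces. In \emph{Proc. FOCS}, 2007.

\bibitem{BLW} J.-D. Boissonnat, A.~Lieutier, and M.~Wintraecken. The reach, metric distortion, geodesic convexity and the variation of tangent spaces. \emph{J. Appl. Comput. Topol.}, 3:29--58, 2019.

\bibitem{CL} F.~Chazal and A.~Lieutier. Weak feature size and persistent homology: computing homology of solids in $\reals^n$ from noisy data samples. In \emph{Proc. SoCG}, 2005.

\bibitem{CO} F.~Chazal and S.~Oudot. Towards persistence-based reconstruction in Euclidean spaces. In \emph{Proc. SoCG}, 2008.

\bibitem{CWW} S.-W. Cheng, Y.~Wang, and Z.~Wu. Provable dimension detection using principal component analysis. In \emph{Proc. SoCG}, 2005.

\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.}, 37:103--120, 2007.

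\bibitem{DFW} T.~K. Dey, F.~Fan, and Y.~Wang. Dimension detection with local homology. arXiv:1405.3534, 2014.

\bibitem{DGGZ} T.~K. Dey, J.~Giesen, S.~Goswami, and W.~Zhao. Shape dimension and approximation from samples. \emph{Discrete Comput. Geom.}, 29:419--434, 2003.

\bibitem{Federer} H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem{GW} J.~Giesen and U.~Wagner. Shape dimension and intrinsic metric from samples of manifolds with high co-dimension. In \emph{Proc. SoCG}, 2003.

\bibitem{GS} L.~Grillet and J.~Souto. Effective estimation of the dimensions of a manifold from random samples. arXiv:2209.01839, 2022.

\bibitem{Hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{Kim} J.~Kim, J.~Shin, F.~Chazal, A.~Rinaldo, and L.~Wasserman. Homotopy reconstruction via the \v{C}ech complex and the Vietoris--Rips complex. In \emph{Proc. SoCG}, 2020. arXiv:1903.06955.

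\bibitem{LMR} A.~V. Little, M.~Maggioni, and L.~Rosasco. Multiscale geometric methods for data sets I: Multiscale SVD, noise and curvature. \emph{Appl. Comput. Harmon. Anal.}, 43:504--567, 2017.

\bibitem{Mileyko} Y.~Mileyko. Another look at recovering local homology from samples of stratified sets. arXiv:1811.09033, 2018.

\bibitem{NSW} P.~Niyogi, S.~Smale, and S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.}, 39:419--441, 2008.

\bibitem{Petersen} P.~Petersen. \emph{Riemannian Geometry}. Springer, 3rd edition, 2016.

\bibitem{SW} P.~Skraba and B.~Wang. Approximating local homology from samples. In \emph{Proc. SODA}, 2014. arXiv:1206.0834.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:time}}
\label{app:alg}

Scale so that $r=1$ and $\eps+\delta=1-3\gamma$. For a base point $p\in P$ and $k\ge1$, we describe a subroutine that runs in time $O(nd)$, with a constant depending on $k$ and $\gamma$, and has two properties:
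\begin{enumerate}
\item[(A)] it accepts if $m=k-1$;
\item[(B)] it rejects if $m\ge k$ and $d(p,\M)\le\eps$.
\end{enumerate}
This implies the theorem. If $\delta\le\eps$, fix any $p$ and output $k-1$ for the first $k$ at which the subroutine accepts. In general, some sample point is within $\eps$ of $\M$, so we output $k-1$ for the first $k$ at which the subroutine accepts from every base point.

The subroutine fits a set of bounded size to the sample, branching on the points that are not yet fitted. This strategy comes from core-set algorithms for clustering \cite{BHI}. Take $p$ as the origin, and put
$$Q=P\cap B_3(0),\qquad J=\lceil\pi/(2\gamma)\rceil+1,\qquad R=J\pi+1 .$$
An integer $N=N(k,\gamma)$ is specified below. We work in $\reals^d\times\reals^N\times\reals^{k+1}$, with $\M$ and $P$ in the first factor. This changes neither the reach nor the sampling condition.

\paragraph{Models.}
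A \emph{model} $Y$ is a list of at most $N$ points $y_a$, each with a level in $\{0,\dots,J\}$. We write $Y_j$ for the set of its points of level at most $j$, and we require $d(0,Y_0)\le\delta+\gamma$. A point $q\in Q$ \emph{violates} the model if, for some $j<J$,
$$d(q,Y_j)\le\delta+2\eps+2\gamma\quad\text{and}\quad d(q,Y_{j+1})>\delta+\gamma .$$
The model is \emph{thin} if no $k$-probe is essential on $\X_{1-\gamma}(Y_J)$. The subroutine will accept only when it finds a thin model without violators. So the next claim gives (B).

\begin{claim}
If $m\ge k$ and $d(p,\M)\le\eps$, then a model without violators is not thin.
\end{claim}
\begin{proof}
Let $x\in D_{\bar p}$. Choose points $x_1=\bar p,x_2,\dots,x_J=x$ along a shortest geodesic, with consecutive points at most $\gamma$ apart. Put $q_0=p$, and for $j\ge1$ choose $q_j\in P$ within $\eps$ of $x_j$. All these points lie in $Q$, and $\|q_{j+1}-q_j\|\le2\eps+\gamma$ for $0\le j<J$. Since there are no violators, induction on $j$ gives $d(q_j,Y_j)\le\delta+\gamma$. Hence $d(x,Y_J)\le\eps+\delta+\gamma<1-\gamma$. Thus $D_{\bar p}\subset\X_{1-\gamma}(Y_J)$, and Proposition~\ref{prop:lower} applies.
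\end{proof}

\paragraph{The true model.}
Suppose that $m=k-1$. Define a model $Y^*\subset\M$ by taking $\bar p$ at level $0$ and, at each level $j\ge1$, a maximal $(\gamma/3)$-separated subset of the closed geodesic ball of radius $j\pi$ about $\bar p$, in the geodesic metric. By Proposition~\ref{prop:reach}(ii) and the Gauss equation, the sectional curvatures of $\M$ are at least $-2$. So the Bishop--Gromov volume comparison \cite{Petersen} bounds the number of these points by an explicit function of $k$ and $\gamma$. We take this bound as $N$. All points of $Y^*$ lie in $B_R(0)$. Moreover, for $q\in P$ and $j<J$,
\begin{equation}\label{eq:true}
d(q,Y^*_j)\le\delta+2\eps+3\gamma\quad\Longrightarrow\quad d(q,Y^*_{j+1})\le\delta+\gamma/3 .
\end{equation}
Indeed, the hypothesis puts $\pr(q)$ within $2\delta+2\eps+3\gamma<2$ of a point of $Y_j^*$. By Proposition~\ref{prop:reach}(iii), $\pr(q)$ then lies in the geodesic ball of radius $(j+1)\pi$ about $\bar p$.

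\paragraph{The search.}
Each node of the search holds a linear subspace $E\subset\reals^d$, and the root holds $E=\{0\}$. At a node, choose a finite $(\gamma/3)$-net of the ball of radius $R$ about $0$ in $E\times\reals^N$, of size bounded in terms of $\dim E$, $k$ and $\gamma$. For each model with points in this net, scan $Q$ for a violator.
\begin{itemize}
\item If there is none, test whether the model is thin, and accept if it is.
\item Otherwise choose one violator $q$. Create a child with subspace $E+\reals q$, unless the node has depth $\Delta=\lceil NR^2(54/\gamma^2)^2\rceil$.
\end{itemize}
If no node accepts, reject. The next claim gives (A).

\begin{claim}
If $m=k-1$, then the search accepts.
\end{claim}
\begin{proof}
At a node with subspace $E$, decompose each point of the true model as $y_a^*=y_a^E+y_a^\perp$, where $y_a^E\in E$ and $y_a^\perp\perp E$. Choose a linear isometry $\iota$ from the span of the $y_a^\perp$ into $\reals^N$, and put $\tilde y_a=(y_a^E,\iota y_a^\perp)\in E\times\reals^N$. The $\tilde y_a$ have the same inner products as the $y_a^*$. So $\tilde y_a=\Phi(y_a^*)$ for some orthogonal map $\Phi$ of the ambient space.

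Round each $\tilde y_a$ to a net point $y_a$ within $\gamma/3$, keeping its level. The result $Y$ is one of the models examined at this node. Every point of $\X_{1-\gamma}(Y_J)$ is at distance less than $1$ from $\Phi(\M)$, so $Y$ is thin by Proposition~\ref{prop:upper}. If $Y$ has no violator, the search accepts.

Otherwise, let $q$ be the violator chosen for $Y$. For some $a$, the distances $\|q-y_a^*\|$ and $\|q-\tilde y_a\|$ differ by more than $\gamma/3$. If this were not so, then $\|q-y_a^*\|$ and $\|q-y_a\|$ would differ by at most $2\gamma/3$ for every $a$, and (\ref{eq:true}) would show that $q$ does not violate $Y$. For this $a$,
$$2\,|\langle q,y_a^\perp\rangle|=\big|\,\|q-\tilde y_a\|^2-\|q-y_a^*\|^2\,\big|>\gamma^2/9 .$$
Since $\|q\|\le3$, passing from $E$ to $E+\reals q$ increases $\sum_a\|y_a^E\|^2$ by more than $(\gamma^2/54)^2$. This sum never exceeds $NR^2$. So, starting at the root and always following the child created for $Y$, we reach an accepting node before depth $\Delta$.
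\end{proof}

\paragraph{Running time.}
The numbers of nodes and of models per node depend only on $k$ and $\gamma$. At a node, we compute an orthonormal basis of $E$, the coordinates of the projections of all $q\in Q$ onto $E$, and the norms $\|q\|$. This takes time $O(\Delta\,nd+\Delta^2d)$. Afterwards, each distance from a sample point to a model point costs $O(\Delta+N)$.

It remains to test thinness. An orthogonal map fixing $E\times\reals^N$ pointwise moves the center and direction of any $k$-probe $u$ into $E\times\reals^N\times\reals^{k+1}$. Orthogonal projection onto this subspace then preserves $u$ and does not increase the distance to any model point. So the \v{C}ech complex of the model, the subcomplex $L_u$ and the map $u\ell$ can all be computed inside this subspace. By Lemma~\ref{lem:nerve} and the discussion in Section~\ref{sec:nerves}, thinness is therefore a first-order statement over the reals whose size depends only on $k$ and $\gamma$. It is decided with a number of operations that also depends only on $k$ and $\gamma$ \cite{BPR}. Summing over $k\le m+1$ completes the proof of Theorem~\ref{thm:time}. \qed

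\end{document}
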